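# A Short Proof that Monadically Dependent Graph Classes Are Flip-Separable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet et al. (ICALP 2025) showed that a graph class is monadically dependent exactly when it is flip-separable, meaning that in each vertex-weighted graph of the class, boundedly many flips make all balls of a given radius light. Their proof builds on the flip-breakability theorem and on conversions between several flip metrics. We give a short proof that starts from the definition of monadic dependence and needs neither. It is an induction on the radius, in which each step finds two hitting sets and applies one explicit flipping rule. The number of flips obtained is polynomial in $1/\varepsilon$, where $\varepsilon$ is the fraction of the weight allowed in a ball.

## 1 Introduction

This paper concerns local separators in dense graphs. In the sparse setting, the basic result is due to Nešetřil and Ossona de Mendez [15]: in a graph from a nowhere dense class, deleting boundedly many vertices leaves no radius-$r$ ball with more than an $\varepsilon$-fraction of the vertices.

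For dense graphs, nowhere denseness is replaced by *monadic dependence*, which asks that no fixed first-order formula encode all graphs in colored graphs from the class. Vertex deletion is replaced by the *flip*, which exchanges edges and non-edges inside a chosen vertex set. Bonnet et al. [3] introduced the following property and proved the theorem below it.

**Definition 1.** A graph class $\mathcal C$ is *flip-separable* if for all $r\in\mathbb N$ and $\varepsilon>0$ there is $k\in\mathbb N$ such that the following holds. Given $G\in\mathcal C$ and $\mathbf w\colon V(G)\to\mathbb R_{\ge0}$, at most $k$ flips turn $G$ into a graph $G'$ in which
$$\mathbf w(\mathrm{Ball}^r_{G'}(v))\le\varepsilon\cdot\mathbf w(V(G))\qquad\text{whenever }\mathbf w(v)\le\varepsilon\cdot\mathbf w(V(G)).$$

**Theorem 2** ([3])**.** *Monadic dependence and flip-separability are equivalent for every graph class.*

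We give a new proof of Theorem 2. The main implication, from monadic dependence to flip-separability, uses three textbook results: the Sauer–Shelah lemma, the $\varepsilon$-net theorem (with linear programming duality), and the Kővári–Sós–Turán theorem. The converse uses Gaifman's locality theorem. The proof also shows that, for fixed $\mathcal C$ and $r$, the number $k$ can be taken polynomial in $1/\varepsilon$.

### Earlier work

The proof in [3] starts from a two-set version of the flip-breakability theorem of Dreier, Mählmann, and Toruńczyk [9], which is itself a substantial result. It then uses the conversion of flips into definable flips [4], a conversion of flip metrics into single flips, the sunflower lemma, and a locality theorem for flip metrics. Eleftheriadis [10] extracts a refined statement and an algorithm from that same argument. None of these ingredients is used here. Since flip-breakability follows quickly from flip-separability [3], our argument also reproves that monadically dependent classes are flip-breakable.

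Several ideas that we do use have earlier sources.

- Induction on the radius, with the neighborhood of each vertex predicted by one of a few sample vertices, comes from the proofs of flip-flatness [8] and flip-breakability [9].
- Definable grids are a classical obstruction to monadic dependence [2, 5].
- Finding hitting sets by duality and nets is the method of Alon and Kleitman [1]; see also [14].
- Bounds on neighborhood complexity have been proved by inductions that stay within a transduction of the original class [6].

Neighborhoods over a vertex set and VC theory also underlie the recent proof that monadically dependent classes have almost bounded merge-width [7]. That proof rests on almost linear neighborhood complexity, which we do not need.

### Outline of the proof of Theorem 2

Suppose that all $r$-balls have tiny weight, at most $\delta$. We look for flips after which all $(r+1)$-balls have weight at most $\varepsilon$. Informally, call a set *heavy* if the $r$-ball around it has noticeable weight.

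Our tool is Lemma 7, which says that a bounded number of vertices meet all heavy sets of a definable family. If this failed, random members of the family and random balls would cross in a grid, and grids encode all graphs.

Apply the lemma to symmetric differences of neighborhoods, obtaining a set $S$. Group the vertices by their neighborhoods in $S$, and let $t(v)$ be a representative of the group of $v$. The set $D(v)=N(v)\triangle N(t(v))$ misses $S$, so it is not heavy. We would like $D(v)$ to become the new neighborhood of $v$. There are two obstacles.

1. The relation $u\in D(v)$ is not symmetric. A second use of Lemma 7 shows that the vertices $v$ for which $\{u: v\in D(u)\}$ is heavy all lie in one set that is not heavy. Treating this set separately gives a symmetric rule.
2. The constants look circular. The value of $\delta$ depends on the class in which we work. That class results from the earlier flips, whose number depends on $\delta$. However, "having the same neighborhood in $S$" is expressed by one formula with one color, whatever the size of $S$. Every step is therefore an instance of one transduction, and all the classes can be fixed before $\varepsilon$ is chosen.

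## 2 Preliminaries

### 2.1 Graph-theoretic notation

Graphs are finite, simple, and undirected, and $[n]=\{1,\dots,n\}$. We write $N_G(v)$ for the open neighborhood of $v$, and $\mathrm{Ball}^r_G(v)$ for the set of vertices within distance $r$ of $v$. For a vertex set $A$, the sets $N_G(A)$ and $\mathrm{Ball}^r_G(A)$ are the corresponding unions over $v\in A$, and $\mathbf w(A)=\sum_{v\in A}\mathbf w(v)$.

A *distribution* on $G$ is a nonnegative weight function of total weight $1$. Given a distribution, we call $G$ *$(r,\delta)$-spread* if $\mathbf w(\mathrm{Ball}^r_G(v))\le\delta$ for all vertices $v$.

### 2.2 Flips

*Flipping* a set $X\subseteq V(G)$ complements the adjacency of every pair of distinct vertices of $X$. Flips can also be defined through pairs of sets or through partitions. These variants simulate one another and lead to the same Definition 1, see [3].

We use two simple constructions. Complementing all pairs between disjoint sets $A$ and $B$ takes three flips, namely $A\cup B$, $A$, and $B$. Removing all edges at a vertex $v$, and changing nothing else, takes two flips, namely $N_G(v)\cup\{v\}$ and $N_G(v)$.

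### 2.3 Transductions, monadic dependence, and VC-dimension

Let $\Sigma$ be a finite set of colors. A *$\Sigma$-coloring* of a graph assigns an arbitrary vertex subset to each color. Formulas are first-order, with a predicate $E$ for adjacency and a unary predicate for each color.

A *transduction* $\mathsf T$ consists of a color set $\Sigma$ and a formula $\varphi(x,y)$. A graph belongs to $\mathsf T(G)$ if, up to isomorphism, it arises as follows: choose a $\Sigma$-coloring of $G$ and a set $W\subseteq V(G)$, and join distinct $u,v\in W$ when $\varphi(u,v)\vee\varphi(v,u)$ holds. Let $\mathsf T(\mathcal C)=\bigcup_{G\in\mathcal C}\mathsf T(G)$. As in [3], the class $\mathcal C$ is *monadically dependent* if for every transduction $\mathsf T$, some graph is missing from $\mathsf T(\mathcal C)$.

Transductions compose: substitute one formula into the other, and restrict the quantifiers of the outer formula to a new color marking $W$. Hence **if $\mathcal C$ is monadically dependent, then so is $\mathsf T(\mathcal C)$**.

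The *traces* of a set family $\mathcal F$ on a set $W$ are the sets $A\cap W$ with $A\in\mathcal F$. The family *shatters* $W$ if every subset of $W$ is a trace. Its *VC-dimension* is the largest size of a shattered set.

**Fact 3** (Sauer–Shelah [16, 17])**.** *A family of VC-dimension at most $d$ has at most $(n+1)^d$ traces on any set of size $n$.*

**Fact 4** ([12]; see [14, Chapter 10])**.** *For $d\ge1$ and $\delta\in(0,1]$ there is $k=O(\frac d\delta\log\frac2\delta)$ with the following property. Let $\mathcal F$ be a family of subsets of a finite set $V$, of VC-dimension at most $d$. Then at least one of the following holds:*

- *(a) some set of at most $k$ elements meets every member of $\mathcal F$;*
- *(b) there is a probability distribution on $\mathcal F$ under which each element of $V$ lies in the random member with probability at most $\delta$.*

Indeed, if $\mathcal F$ is nonempty and (b) fails, duality gives a probability measure on $V$ in which all members have measure above $\delta$. A $\delta$-net for this measure witnesses (a).

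**Fact 5** (Kővári–Sós–Turán [13])**.** *For $\ell\ge1$ and $\alpha\in(0,1]$ there is $n=O_\ell(\alpha^{-\ell})$ such that every subset of $[n]\times[n]$ of size at least $\alpha n^2$ contains a product $I\times J$ with $|I|=|J|=\ell$.*

For a formula $\psi(x,y)$ and a vertex $a$ of a colored graph, let $\psi(a)$ be the set of vertices $v$ satisfying $\psi(a,v)$. A *$\psi$-set* is a set of the form $\psi(a)$ or $\psi(a)\triangle\psi(b)$. The next lemma is standard.

**Lemma 6.** *For every monadically dependent class $\mathcal C$ and formula $\psi(x,y)$, there is $d$ such that the $\psi$-sets have VC-dimension at most $d$ in every colored graph from $\mathcal C$.*

*Proof.* Suppose that the sets $\psi(a)$ shatter $W$, and let $H$ be any graph on $W$. For each edge $uv$ of $H$, give a new color $M$ to one vertex $a$ with $\psi(a)\cap W=\{u,v\}$. Then $\exists z\,(M(z)\wedge\psi(z,x)\wedge\psi(z,y))$ defines $H$ on $W$. By monadic dependence, $|W|$ is thus bounded by a constant $d_0$. By Fact 3, the $\psi$-sets have at most $2(n+1)^{2d_0}$ traces on a set of size $n$, which is less than $2^n$ for large $n$. ∎

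## 3 Hitting sets

This section proves our main tool. Its constants depend on the formula but not on the coloring, and in particular not on the sizes of the color classes.

**Lemma 7.** *Let $\mathcal C$ be monadically dependent, $\psi(x,y)$ a formula, $r\in\mathbb N$, and $\varepsilon\in(0,1]$. There are $\delta>0$ and $k\in\mathbb N$ with the following property. Suppose that a colored graph $G$ from $\mathcal C$ is $(r,\delta)$-spread under a distribution $\mathbf w$. Then there is a set $S$ of at most $k$ vertices such that*
$$\mathbf w(\mathrm{Ball}^r_G(A))\le\varepsilon\qquad\text{for every $\psi$-set $A$ disjoint from $S$.}$$

*Proof.* Using three new colors $X,Y,M$, define
$$\begin{aligned}
\mathrm{row}(u,v)&:=\forall y\,\big(Y(y)\to(\psi(y,u)\leftrightarrow\psi(y,v))\big),\\
\mathrm{col}(u,v)&:=\exists x\,\big(X(x)\wedge\mathrm{dist}(x,u)\le r\wedge\mathrm{dist}(x,v)\le r\big),\\
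\varphi(u,v)&:=\exists z\,\big(M(z)\wedge\mathrm{row}(u,z)\wedge\mathrm{col}(z,v)\big).
\end{aligned}$$
Some graph $H$, say with vertex set $[m]$, is not produced from $\mathcal C$ by the transduction $\varphi$. Put $\ell=m\cdot4^{m^2}$. Take $n$ from Fact 5 for $\ell$ and $\alpha=\varepsilon/2$, and put $\delta=1/(4n)$. Take $k$ from Fact 4 for this $\delta$ and the bound $d$ of Lemma 6.

Let $G$ and $\mathbf w$ be as in the statement, and let $\mathcal F$ consist of the $\psi$-sets $A$ with $\mathbf w(\mathrm{Ball}^r_G(A))>\varepsilon$. If Fact 4(a) holds for $\mathcal F$, we are done. So assume that $\pi$ is a distribution on $\mathcal F$ as in Fact 4(b). We derive a contradiction by producing $H$.

**Sampling a grid.** Independently draw sets $A_1,\dots,A_n$ from $\pi$ and vertices $x_1,\dots,x_n$ from $\mathbf w$. Let $B_j=\mathrm{Ball}^r_G(x_j)$. A fixed vertex $v$ lies in $A_i$ with probability at most $\delta$. It lies in $B_j$ with probability $\mathbf w(\mathrm{Ball}^r_G(v))$, which is also at most $\delta$.

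Call $(i,j)$ *good* if some vertex $c_{ij}\in A_i\cap B_j$ belongs to no $A_{i'}$ with $i'\ne i$ and to no $B_{j'}$ with $j'\ne j$. The sets $A_i$ and $B_j$ meet exactly when $x_j\in\mathrm{Ball}^r_G(A_i)$, which has probability more than $\varepsilon$. Condition on values of $A_i$ and $x_j$ for which they meet, and fix a vertex of $A_i\cap B_j$. By independence, this vertex avoids the other $2n-2$ sets with probability at least $1-2n\delta=1/2$. Hence $(i,j)$ is good with probability at least $\varepsilon/2$.

Fix an outcome with at least $\varepsilon n^2/2$ good pairs. By Fact 5, after renumbering, all pairs in $[m]\times[\ell]$ are good.

**Encoding $H$.** Let $Y$ consist of the at most $2m$ vertices used to define $A_1,\dots,A_m$. The *type* of a vertex $v$ is the set $\{y\in Y:\psi(y,v)\}$. It determines which of $A_1,\dots,A_m$ contain $v$. As $j$ ranges over $[\ell]$, the sequence of types of $(c_{1j},\dots,c_{mj})$ takes at most $4^{m^2}$ values. After renumbering again, this sequence is the same for all $j\in[m]$.

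Let $X=\{x_1,\dots,x_m\}$. For all $i,j,i',j'\in[m]$ we have
$$\mathrm{row}(c_{ij},c_{i'j'})\iff i=i',\qquad\qquad\mathrm{col}(c_{ij},c_{i'j'})\iff j=j'.$$
For the first equivalence, the two types agree if $i=i'$, and otherwise $A_i$ contains exactly one of the two vertices. For the second, $B_j$ is the only one of $B_1,\dots,B_m$ that contains $c_{ij}$. In particular, the vertices $c_{ij}$ are pairwise distinct.

Finally, let $M$ contain $c_{ij}$ and $c_{ji}$ for each edge $ij$ of $H$. Then $\varphi(c_{ii},c_{jj})$ holds exactly when $ij\in E(H)$. So $\varphi$ defines $H$ on $\{c_{11},\dots,c_{mm}\}$, a contradiction. ∎

## 4 Flip-separability

### 4.1 Increasing the radius

We first describe the flipping rule. Let $G$ be a graph and $S,U\subseteq V(G)$. Partition $V(G)$ into *$S$-classes* according to the value of $N_G(v)\cap S$. Let $T$ contain exactly one vertex of each class, and let $t(v)\in T$ be the one in the class of $v$. Put
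$$F(v)=N_G(t(v))\cup U.$$
Define $G_{S,T,U}$ by complementing in $G$ the adjacency of every pair of distinct vertices $u,v$ such that
$$u\in F(v)\quad\text{and}\quad v\in F(u).$$

**Observation 8.** *The graph $G_{S,T,U}$ is obtained from $G$ by at most $3|T|^2$ flips. Moreover, there is a single transduction $\mathsf F$ such that $G_{S,T,U}\in\mathsf F(G)$ for all $G,S,T,U$ as above.*

*Proof.* The map $F$ takes a constant value $F(P)$ on each class $P$. For classes $P$ and $Q$, the complemented pairs with one end in each are exactly those between $P\cap F(Q)$ and $Q\cap F(P)$. They cost three flips if $P\ne Q$, and one flip if $P=Q$.

With $S,T,U$ as colors, the relation $z=t(v)$ is expressed by
$$T(z)\wedge\forall s\,\big(S(s)\to(E(v,s)\leftrightarrow E(z,s))\big).\tag{1}$$
So the relation $u\in F(v)$, and with it adjacency in $G_{S,T,U}$, is expressed by a fixed formula. ∎

**Lemma 9.** *Let $\mathcal C$ be monadically dependent, $r\in\mathbb N$, and $\varepsilon\in(0,1]$. There are $\delta\in(0,1]$ and $k\in\mathbb N$ with the following property. If $G\in\mathcal C$ is $(r,\delta)$-spread under a distribution $\mathbf w$, then at most $k$ flips turn $G$ into a graph $G'\in\mathsf F(G)$ that is $(r+1,\varepsilon)$-spread under $\mathbf w$.*

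*Proof.* Using (1), fix a formula $\psi(v,u)$ over the colors $S,T$ that expresses $v\in N(u)\triangle N(t(u))$. Choose constants in the following order.

- Let $\delta_1,k_1$ be given by Lemma 7 for $\mathcal C$, $\psi$, $r$, and $\varepsilon/4$. Put $\eta=\varepsilon/(4(k_1+1))$.
- Let $\delta_2,k_2$ be given by Lemma 7 for $\mathcal C$, the formula $E(x,y)$, $r$, and $\eta$.
- Let $p=(k_2+1)^d$, where $d$ is given by Lemma 6 for $\mathcal C$ and $E(x,y)$.
- Let $k=3p^2$ and $\delta=\min\{\delta_1,\ \delta_2,\ \varepsilon/(2(p+k_1+1))\}$.

Let $G\in\mathcal C$ be $(r,\delta)$-spread under $\mathbf w$, and write $\nu(A)=\mathbf w(\mathrm{Ball}^r_G(A))$. The function $\nu$ is monotone and subadditive, and $\nu(A)\le\delta|A|$.

Apply Lemma 7 to $E(x,y)$, obtaining a set $S$ of size at most $k_2$. Choose a set $T$ of representatives of the $S$-classes. By Fact 3, $|T|\le p$. Define
$$D(v)=N_G(v)\triangle N_G(t(v)),\qquad D^*(v)=\{u:v\in D(u)\}.$$
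Each $D(v)$ is an $E$-set disjoint from $S$, so
$$\nu(D(v))\le\eta\quad\text{for all }v.\tag{2}$$

Now color $G$ with $S$ and $T$, so that $\psi(v)=D^*(v)$. Apply Lemma 7 to $\psi$, obtaining a set $R$ of size at most $k_1$. Let $U=\bigcup_{z\in R}D(z)$. If $v\notin U$, then $D^*(v)$ is disjoint from $R$. Together with (2), this gives
$$\nu(U)\le k_1\eta,\qquad\text{and}\qquad\nu(D^*(v))\le\varepsilon/4\quad\text{for all }v\notin U.\tag{3}$$

Let $G'=G_{S,T,U}$. By Observation 8, it lies in $\mathsf F(G)$ and is obtained by at most $k$ flips. The next two claims bound its balls.

**Claim 10.** *Every vertex $v$ satisfies $\nu(N_{G'}(v))\le\varepsilon/2$.*

*Proof.* Consider $u\in N_{G'}(v)$ with $u\notin D(v)\cup U$. For such $u$,
$$u\in F(v)\iff u\in N_G(t(v))\iff uv\in E(G).$$
If $uv$ were a non-edge of $G$, it would therefore not be complemented, contrary to $u\in N_{G'}(v)$. So $uv\in E(G)$ and $u\in F(v)$. As the edge $uv$ survives in $G'$, we must have $v\notin F(u)$. This means that $v\notin U$ and $v\notin N_G(t(u))$. Since $v\in N_G(u)$, we get $v\in D(u)$, that is, $u\in D^*(v)$.

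Thus $N_{G'}(v)$ is contained in $D(v)\cup U$ when $v\in U$, and in $D(v)\cup U\cup D^*(v)$ when $v\notin U$. In both cases, (2) and (3) give $\nu(N_{G'}(v))\le(k_1+1)\eta+\varepsilon/4=\varepsilon/2$. ◁

**Claim 11.** *Every vertex $v$ satisfies $\mathrm{Ball}^{r+1}_{G'}(v)\subseteq\mathrm{Ball}^r_G\big(N_{G'}(v)\cup T\cup R\cup\{v\}\big)$.*

*Proof.* By its definition, $U\subseteq N_G(T\cup R)$. So all the sets $F(u)$ lie in $N_G(T\cup R)$, and so do both ends of every complemented pair.

Let $x\ne v$ belong to $\mathrm{Ball}^{r+1}_{G'}(v)$. Take a path of length at most $r$ in $G'$ from $x$ to $N_{G'}(v)$. If it is also a path in $G$, we are done. Otherwise, let $y$ be the vertex at which its first edge outside $E(G)$ starts. Then $\mathrm{dist}_G(x,y)\le r-1$ and $y\in N_G(T\cup R)$. Hence $x\in\mathrm{Ball}^r_G(T\cup R)$. ◁

By the two claims, every $(r+1)$-ball of $G'$ has weight at most $\varepsilon/2+(p+k_1+1)\delta\le\varepsilon$. ∎

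### 4.2 Monadic dependence implies flip-separability

It remains to iterate Lemma 9 and to deal with vertices of large weight. As in [3], these are isolated at the end.

**Lemma 12.** *If $\mathcal C$ is monadically dependent, then it is flip-separable.*

*Proof.* Put $\mathcal C_0=\mathcal C$ and $\mathcal C_{i+1}=\mathsf F(\mathcal C_i)$. All these classes are monadically dependent. Fix $r$ and $\varepsilon$, where we may assume $\varepsilon\le1$. Set $\varepsilon_r=\varepsilon$. For $i=r-1,\dots,0$, let $\varepsilon_i$ and $k_i$ be the constants $\delta$ and $k$ that Lemma 9 gives for the class $\mathcal C_i$, radius $i$, and bound $\varepsilon_{i+1}$. Applying that lemma $r$ times shows:

$(\ast)$ If $G\in\mathcal C$ carries a distribution in which every vertex has weight at most $\varepsilon_0$, then at most $k_0+\dots+k_{r-1}$ flips make $G$ $(r,\varepsilon)$-spread.

Now let $G\in\mathcal C$ have arbitrary weights $\mathbf w$. The case of total weight $0$ is trivial, so scale the total weight to $1$. Let $W$ be the set of vertices of weight more than $\varepsilon\varepsilon_0$, and let $L=V(G)\setminus W$. Then $|W|\le1/(\varepsilon\varepsilon_0)$.

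We first use at most $k_0+\dots+k_{r-1}$ flips to obtain a graph $G'$ with
$$\mathbf w(\mathrm{Ball}^r_{G'}(v)\cap L)\le\varepsilon\quad\text{for all }v.$$
If $\mathbf w(L)\le\varepsilon$, take $G'=G$. Otherwise, apply $(\ast)$ to the distribution $A\mapsto\mathbf w(A\cap L)/\mathbf w(L)$, in which every vertex has weight at most $\varepsilon_0$.

Then remove all edges of $G'$ incident to $W$, using $2|W|$ more flips. In the resulting graph, the $r$-ball around $v\in L$ is contained in $\mathrm{Ball}^r_{G'}(v)\cap L$, so it has weight at most $\varepsilon$. The ball around $v\in W$ is $\{v\}$, so it has weight at most $\varepsilon$ whenever $v$ does. ∎

**The number of flips.** Fix $\mathcal C$ and $r$. In Lemma 7, the numbers $m$, $\ell$, and $d$ do not depend on $\varepsilon$. By Facts 4 and 5, the values $1/\delta$ and $k$ there are bounded by polynomials in $1/\varepsilon$. The explicit choices in Lemma 9 preserve this. The classes $\mathcal C_i$ do not depend on $\varepsilon$ either, so Lemma 12 composes $r$ fixed polynomials. The total number of flips is therefore polynomial in $1/\varepsilon$.

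### 4.3 Flip-separability implies monadic dependence

The converse is a routine locality argument, of the kind used for flip-breakability in [9]. It rests on a well-known consequence of Gaifman's theorem.

**Fact 13** ([11]; see [4])**.** *For every $q$ there is $r$ such that for every formula $\varphi(x,y)$ of quantifier rank at most $q$, over any finite color set, there is $h$ with the following property. The vertices of each colored graph can be split into at most $h$ parts so that, for $u,v$ at distance more than $r$, the truth of $\varphi(u,v)$ depends only on the part of $u$ and the part of $v$.*

**Lemma 14.** *If $\mathcal C$ is flip-separable, then it is monadically dependent.*

*Proof.* Suppose that a transduction $\mathsf T$ with formula $\varphi$ produces all graphs from $\mathcal C$. We may assume that $\varphi$ is symmetric. Take $r$ from Fact 13 for the quantifier rank of $\varphi$, and take $k$ from Definition 1 for $r$ and $\varepsilon=1/5$.

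Suppose that $G'$ is obtained from a colored graph $G$ by flipping $k$ sets, some possibly empty. Keep the colors of $G$ and add these sets as new colors. Then adjacency in $G$ is defined in $G'$ by a quantifier-free formula depending only on $k$. Substituting it into $\varphi$ gives a formula $\varphi'$ of the same rank, such that $G\models\varphi(u,v)$ if and only if $G'\models\varphi'(u,v)$. Take $h$ from Fact 13 for $\varphi'$.

Choose $n=2^s>\max\{h,5\}$. Let $H$ be the graph on $\mathbb F_2^s$ in which distinct $u,v$ are adjacent when $\langle u,v\rangle=1$. Pick a colored graph $G$ from $\mathcal C$ in which $\varphi$ defines $H$, so that $V(H)\subseteq V(G)$. Give weight $1$ to the vertices of $H$ and weight $0$ to all others. Every vertex has weight at most $n/5$. So at most $k$ flips yield a graph $G'$ in which each $r$-ball contains at most $n/5$ vertices of $H$.

Apply Fact 13 to $G'$ and $\varphi'$. Since $n>h$, two distinct vertices $u,u'$ of $H$ lie in the same part. At least $3n/5$ vertices $v$ of $H$ lie outside the $r$-balls of $G'$ around $u$ and $u'$. Each such $v$ is adjacent in $H$ to both of $u,u'$ or to neither, so $\langle u+u',v\rangle=0$. But $u+u'\ne0$, so this equation has exactly $n/2$ solutions, a contradiction. ∎

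Theorem 2 follows from Lemmas 12 and 14.
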